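\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[a4paper,textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Vq}{\widetilde V_q}
\newcommand{\Ke}{\mathcal K_e^2}

\title[A short proof for planar dual quermassintegrals]
{A short proof of the $L_p$ Brunn--Minkowski inequality
for planar dual quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 52A10, 26D15}
\keywords{$L_p$ addition, dual quermassintegral, Brunn--Minkowski
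inequality, circumscribed rectangle}

\begin{document}

\begin{abstract}
Tao found all $p\in[0,1]$ and $q>0$ for which the $q$-th dual
quermassintegral satisfies the $L_p$ Brunn--Minkowski inequality on
origin-symmetric planar convex bodies, together with the cases of
equality. We give a short proof of this theorem. In the principal range
$p=1$, $2<q\leq4$, we dilate one body so that both are inscribed in the
same rectangle, and we write the density $|z|^{q-2}$ as a sum of two
functions, each monotone in one coordinate. The inequality and its
equality case then follow from Fubini's theorem and convexity in one
variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Brunn--Minkowski inequality states that
$|K+L|^{1/n}\geq|K|^{1/n}+|L|^{1/n}$ for convex bodies in $\R^n$; see
\cite{Gardner,Schneider}. One may ask how much of it survives when both
the sum and the functional are changed. For the sum, the usual
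alternatives are the $L_p$ combinations of Firey \cite{Firey}, extended
to $0\leq p<1$ by B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}. For
the functional, we take Lutwak's dual quermassintegrals \cite{Lutwak},
whose first variations are the dual curvature measures of \cite{HLYZ}.
For origin-symmetric bodies in the plane, Tao \cite{Tao} answered the
question completely. Our aim is an elementary proof of that answer.

Let $\Ke$ be the class of compact convex sets $K=-K\subset\R^2$ with
interior points, and let $h_K$ be the support function of $K$. For $q>0$,
put
\begin{equation}\label{eq:vq}
 \Vq(K)=\int_K|z|^{q-2}\dd z .
\end{equation}
Up to a constant factor, this is the $q$-th dual quermassintegral. A
positive continuous even function $\varphi$ on $\mathbb S^1$ has the
Wulff shape
\[
 [\varphi]=\{z\in\R^2:\langle z,u\rangle\leq\varphi(u)
 \text{ for all }u\in\mathbb S^1\}\in\Ke ,
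\]
and the $L_p$ combination of $K,L\in\Ke$ with parameter $\lambda\in[0,1]$
is
\[
 (1-\lambda)\cdot K+_p\lambda\cdot L=
 \begin{cases}
  \bigl[\bigl((1-\lambda)h_K^p+\lambda h_L^p\bigr)^{1/p}\bigr],&0<p\leq1,\\[1mm]
  \bigl[h_K^{1-\lambda}h_L^\lambda\bigr],&p=0.
 \end{cases}
\]
When $p=1$ it equals $(1-\lambda)K+\lambda L$. The $L_p$
Brunn--Minkowski inequality for $\Vq$ reads
\begin{equation}\label{eq:bm}
 \begin{aligned}
 \Vq\bigl((1-\lambda)\cdot K+_p\lambda\cdot L\bigr)^{p/q}
 &\geq(1-\lambda)\Vq(K)^{p/q}+\lambda\Vq(L)^{p/q}&&\text{if }p>0,\\
 \Vq\bigl((1-\lambda)\cdot K+_0\lambda\cdot L\bigr)
 &\geq\Vq(K)^{1-\lambda}\Vq(L)^\lambda&&\text{if }p=0.
 \end{aligned}
\end{equation}

For $p=1$ and origin-symmetric bodies in $\R^n$, the inequality is due to
Xi and Zhang \cite{XiZhang} when $q\leq1$, and to Sadovsky and Zhang
\cite{SZ} when $q\leq n$. Li, Wan, and Zhang \cite{LWZ1} derived it at
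$q=n+2$ from a theorem of Hadwiger \cite{Hadwiger}, disproved it for
$q>n+2$, and conjectured it for $n<q<n+2$. Tao \cite{Tao} settled the
planar conjecture by a second variation, Sturm comparison, and a uniform
spectral gap obtained by compactness. Li, Wan, and Zhang \cite{LWZ2} then
reached $q\leq n+1$ in all dimensions, and Hu \cite{Hu} proved the full
conjecture.

Hu's paper contains the shortest earlier proof known to us for $n=2$,
$2<q<4$. It starts from a midpoint inequality for
$\int_K|\langle z,u\rangle|^{q-2}\dd z$ on bodies of equal area, proved
by Steiner symmetrization and a monotone reparametrization of slices.
This is differentiated into a weighted Poincar\'e inequality, averaged
over $u$, and integrated back along segments of smooth bodies. Equality
is treated separately, by perturbing the weight and applying Dubuc's
equality theorem for the Pr\'ekopa--Leindler inequality.

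For $p=0$ in the plane, the case $q=2$ is the theorem of \cite{BLYZ}.
Xiong and Yang \cite{XY} deduced from it the range $0<q<2$ and showed
that $q>2$ is impossible. Tao \cite{Tao} found that the threshold is also
$q=2$ for every $0<p<1$. The resulting classification is as follows.

\begin{theorem}[{\cite[Theorem~1.1]{Tao}}]\label{thm:main}
Let $0\leq p\leq1$ and $q>0$. Inequality \eqref{eq:bm} is valid for all
$K,L\in\Ke$ and $\lambda\in[0,1]$ exactly when
\begin{equation}\label{eq:range}
 0\leq p<1,\ \ 0<q\leq2,\qquad\text{or}\qquad p=1,\ \ 0<q\leq4.
\end{equation}
Under \eqref{eq:range}, the pairs giving equality for a given
$\lambda\in(0,1)$ are the pairs of dilates and, if $(p,q)=(0,2)$, also
the pairs of parallelograms with parallel sides. If \eqref{eq:range}
fails, some pair violates \eqref{eq:bm} at $\lambda=1/2$.
\end{theorem}

Our contribution is the proof for $p=1$, $2<q\leq4$. After a dilation,
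$K$ and $L$ are inscribed in one rectangle, and each leaves four corners
of it uncovered. If a nonnegative density decreases along vertical lines,
then the mass it gives to the upper right corner is convex along the
Minkowski segment from $K$ to $L$, as one sees slice by slice. The same
holds for a density that decreases along horizontal lines. For
$2<q\leq4$, the density $|z|^{q-2}$ is an explicit sum of one of each
kind, and this proves the inequality. The argument applies directly to
arbitrary bodies in $\Ke$, includes $q=4$, and shows when equality
occurs. It needs no smoothing, spectral estimate, symmetrization,
transport map, or averaging over directions, and it does not use the
classical Brunn--Minkowski inequality. Unlike Hu's theorem, it is
confined to the plane.

Several ideas behind this argument are older. Slicing two bodies with a
common projection to obtain a linear inequality goes back to Bonnesen
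\cite[\S50]{BF}. Hadwiger \cite{Hadwiger} split $|z|^2$ into squares of
coordinates adapted to the two bodies, matching moments where we match
widths. A linear inequality for normalized bodies is also the starting
point of \cite{LWZ2}, where the volumes are made equal.

For the other parts of Theorem~\ref{thm:main} we follow
\cite{LWZ1,Tao,XY}, with shorter treatments of equality and with one
family of parallelograms supplying all counterexamples. These parts are
proved in full. The only result beyond textbook facts that we quote is
the planar logarithmic inequality for area \cite{BLYZ}, which is also
quoted in \cite{Tao,XY} and which we use only for $q\leq2$.

Notation and a rescaling lemma are in Section~\ref{sec:prelim}. The cases
$p=0$ and $0<p<1$ occupy Sections~\ref{sec:log} and~\ref{sec:p}. The new
argument is in Section~\ref{sec:mink}, which does not depend on those two
sections. In Section~\ref{sec:sharp} we exclude $q>4$ and assemble the
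proof.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Schneider} for background. The closed unit disk is
$B^2$, the area of $A$ is $|A|$, and $x_\pm=\max\{\pm x,0\}$ for
$x\in\R$. By \eqref{eq:vq}, $\Vq$ is homogeneous of degree $q$ and is
unchanged by rotations and reflections. If $K\subset L$ are in $\Ke$,
then $\Vq(K)\leq\Vq(L)$, with equality only for $K=L$.

Wulff shapes increase with $\varphi$ and satisfy $[c\varphi]=c[\varphi]$
and $[h_K]=K$. By compactness of $\mathbb S^1$, each boundary point $z$
of $[\varphi]$ satisfies $\langle z,u\rangle=\varphi(u)$ for some $u$.

The two sides of \eqref{eq:bm} agree if $\lambda\in\{0,1\}$ or if $K$ and
$L$ are dilates. From now on, $0<\lambda<1$. The following standard
observation lets us dilate the two bodies independently.

\begin{lemma}\label{lem:scale}
Fix $p,q$, and let $a,b>0$. If \eqref{eq:bm} holds for the pair $K,L$ and
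all $\lambda\in(0,1)$, then it holds for $aK,bL$ and all
$\lambda\in(0,1)$. The same is true of the strict inequality.
\end{lemma}

\begin{proof}
For $p=0$, both sides are multiplied by $(a^{1-\lambda}b^\lambda)^q$. For
$p>0$, put $s^p=(1-\lambda)a^p+\lambda b^p$ and $t=\lambda b^p/s^p$. Then
\[
 (1-\lambda)\cdot aK+_p\lambda\cdot bL
 =s\bigl((1-t)\cdot K+_pt\cdot L\bigr),
\]
so \eqref{eq:bm} for $(aK,bL,\lambda)$ is \eqref{eq:bm} for $(K,L,t)$
multiplied by $s^p$.
\end{proof}

\section{The logarithmic case}\label{sec:log}

The following published theorem is the case $(p,q)=(0,2)$.

\begin{theorem}[{\cite[Theorem~1.3]{BLYZ}}]\label{thm:blyz}
For $K,L\in\Ke$ and $0<\lambda<1$,
\[
 |(1-\lambda)\cdot K+_0\lambda\cdot L|\geq|K|^{1-\lambda}|L|^\lambda .
\]
Equality holds if and only if $K$ and $L$ are dilates or are
parallelograms with parallel sides.
\end{theorem}

Xiong and Yang \cite{XY} pass to $q<2$ by intersecting with disks and
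applying the Pr\'ekopa--Leindler inequality. We repeat their argument
with the usual change-of-variables proof of that inequality
\cite{Gardner} written in, so that the equality case can be read off.

\begin{theorem}\label{thm:log}
If $p=0$ and $0<q<2$, then \eqref{eq:bm} holds, with equality only for
dilates.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:scale}, assume $\Vq(K)=\Vq(L)=1$. Let
$M=(1-\lambda)\cdot K+_0\lambda\cdot L$. For $A\in\Ke$, the function
\[
 F_A(s)=(2-q)e^{(q-2)s}\,|A\cap e^sB^2|
\]
is positive and continuous, and $\int_\R F_A=\Vq(A)$ by Fubini's theorem.
Define $T$ by $\int_{-\infty}^sF_K=\int_{-\infty}^{T(s)}F_L$, and put
$S(s)=(1-\lambda)s+\lambda T(s)$. Both are increasing $C^1$ bijections of
$\R$, and $F_K=(F_L\circ T)\,T'$. The $L_0$ combination of $K\cap e^sB^2$
and $L\cap e^{T(s)}B^2$ lies in $M\cap e^{S(s)}B^2$. Hence
Theorem~\ref{thm:blyz} gives
\[
 F_M\circ S\geq F_K^{1-\lambda}(F_L\circ T)^\lambda=F_K\,(T')^{-\lambda},
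\]
and the arithmetic--geometric mean inequality gives
\[
 \Vq(M)=\int_\R(F_M\circ S)\,S'
 \geq\int_\R F_K\,\frac{1-\lambda+\lambda T'}{(T')^\lambda}
 \geq\int_\R F_K=1 .
\]

If $\Vq(M)=1$, these three continuous integrands coincide, so $T'\equiv1$.
Near $-\infty$ we have $F_K(s)=F_L(s)=(2-q)\pi e^{qs}$, and therefore
$T(s)\equiv s$. Thus, for every $r>0$, the bodies $K\cap rB^2$ and
$L\cap rB^2$ have equal areas and give equality in
Theorem~\ref{thm:blyz}. For $r<\max_{z\in K}|z|$, the first has a
circular arc in its boundary and is not a parallelogram, so the two
bodies are equal. It follows that $K\subset L$, and hence $K=L$.
\end{proof}

\section{\texorpdfstring{The case $0<p<1$}{The case 0 < p < 1}}\label{sec:p}

As in \cite{Tao}, the positive result comes from comparing means. It
includes $p=1$.

\begin{proposition}\label{prop:p}
If $0<p\leq1$ and $0<q\leq2$, then \eqref{eq:bm} holds, with equality
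only for dilates.
\end{proposition}

\begin{proof}
Assume again that $\Vq(K)=\Vq(L)=1$, and put
\[
 \varphi_p=\bigl((1-\lambda)h_K^p+\lambda h_L^p\bigr)^{1/p},
 \qquad \varphi_0=h_K^{1-\lambda}h_L^\lambda .
\]
Then $\varphi_p\geq\varphi_0$, with equality only where $h_K=h_L$. By
Section~\ref{sec:log}, $\Vq([\varphi_p])\geq\Vq([\varphi_0])\geq1$, which
is \eqref{eq:bm}.

If equality holds, then $[\varphi_p]=[\varphi_0]=:M$. Given
$z\in\partial M$, choose $u$ with $\langle z,u\rangle=\varphi_p(u)$. Since
also $\langle z,u\rangle\leq\varphi_0(u)$, we get
$h_K(u)=h_L(u)=\langle z,u\rangle$. So $\partial M$ misses the interiors
of $K$ and $L$. These interiors are connected and contain the origin, so
$K,L\subset M$. All three bodies have $\Vq=1$, whence $K=M=L$.
\end{proof}

We turn to counterexamples, using the parallelograms of \cite{Tao}. Let
$q>2$ and $0\leq p\leq1$. For unit vectors $v,w$ at an angle
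$\gamma\in(0,\pi/2]$, set
\[
 P_t=(1+t)[-v,v]+(1-t)[-w,w],\qquad |t|<1 .
\]
The substitution $z=xv+yw$ gives $\Vq(P_t)=\Phi_\gamma(t)\sin\gamma$,
where
\[
 \Phi_\gamma(t)=\int_{-1-t}^{1+t}\int_{-1+t}^{1-t}
 (x^2+2xy\cos\gamma+y^2)^{(q-2)/2}\dd y\dd x .
\]
This is even in $t$, so $\Vq(P_t)=\Vq(P_{-t})$. At each of the four side
normals of $P_0$, the values of $h_{P_t}$ and $h_{P_{-t}}$ are
$(1+t)h_{P_0}$ and $(1-t)h_{P_0}$ in some order. Therefore
\[
 \tfrac12\cdot P_t+_p\tfrac12\cdot P_{-t}\subset m_p(t)P_0 ,
\]
where $m_p(t)$ is the $p$-mean of $1+t$ and $1-t$ (the geometric mean if
$p=0$). Consequently $P_t,P_{-t}$ violate \eqref{eq:bm} at $\lambda=1/2$
whenever
\begin{equation}\label{eq:test}
 \Phi_\gamma(t)>m_p(t)^q\,\Phi_\gamma(0).
\end{equation}

\begin{proposition}\label{prop:fail-p}
If $0\leq p<1$ and $q>2$, then \eqref{eq:bm} fails at $\lambda=1/2$ for
some $K,L\in\Ke$.
\end{proposition}

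\begin{proof}
The integral $\Phi_\gamma(t)$ is continuous in $\gamma\in[0,\pi/2]$. At
$\gamma=0$ its integrand is $|x+y|^{q-2}$, and for $0\leq t<1$ we find
\[
 \Phi_0(t)=\frac{2^{q+1}}{q(q-1)}(1-t^q),
 \qquad\text{while}\qquad
 m_p(t)^q=1-\frac{q(1-p)}2t^2+O(t^4).
\]
Since $q>2$, \eqref{eq:test} holds for $\gamma=0$ and some small $t>0$.
It then holds for the same $t$ and all small $\gamma>0$.
\end{proof}

\section{\texorpdfstring{The Minkowski case: $2<q\leq4$}{The Minkowski case: 2 < q <= 4}}\label{sec:mink}

In this section $2<q\leq4$, so that $\beta=(q-2)/2$ lies in $(0,1]$. We
first split the density $|z|^{q-2}=(x^2+y^2)^\beta$, where $z=(x,y)$.
Define
\[
 f(x,y)=\frac{x_+^2+\beta x_-^2+(1-\beta)y_-^2}{(x^2+y^2)^{1-\beta}},
 \qquad f(0,0)=0 .
\]

\begin{lemma}\label{lem:split}
We have $f(x,y)+f(y,x)=(x^2+y^2)^\beta$. For each $x\neq0$, the function
$y\mapsto f(x,y)$ is positive and nonincreasing on $\R$.
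\end{lemma}

\begin{proof}
The two numerators add up to $x^2+y^2$. For $x\ne0$, the numerator $N$ of
$f(x,y)$ satisfies $0<N\leq x^2+y^2$, and hence
\[
 \frac{\partial}{\partial y}\log f(x,y)
 =-2(1-\beta)\Bigl(\frac{y_-}{N}+\frac{y}{x^2+y^2}\Bigr)\leq0 .
 \qedhere
\]
\end{proof}

A convex body $A$ is \emph{inscribed} in the rectangle
$R=[-a,a]\times[-b,b]$ if it lies in $R$ and meets all four sides. For
each of the four closed coordinate quadrants $Q$, the corresponding
\emph{corner} left uncovered by $A$ is
\[
 D_Q(A)=\{z\in R:(z+Q)\cap A=\varnothing\}.
\]

\begin{lemma}\label{lem:corners}
If $A$ is inscribed in $R$, then $R\setminus A$ is the disjoint union of
the four sets $D_Q(A)$.
\end{lemma}

\begin{proof}
Each corner misses $A$. If $z\in R\setminus A$, some unit vector $u$
satisfies $\langle z,u\rangle>h_A(u)$, and then $z\in D_Q(A)$ for a
quadrant $Q$ containing $u$. If $z$ belonged to two corners, the
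connected set $A$ would avoid two closed quadrants with vertex $z$. It
would then lie strictly on one side of the horizontal or the vertical
line through $z$, and so would miss a side of $R$.
\end{proof}

For bodies inscribed in the same rectangle, $\Vq$ itself is concave.

\begin{proposition}\label{prop:linear}
Let $K,L\in\Ke$ be inscribed in $R$, and let $M=(1-\lambda)K+\lambda L$.
Then
\begin{equation}\label{eq:linear}
 \Vq(M)\geq(1-\lambda)\Vq(K)+\lambda\Vq(L),
\end{equation}
with equality only if $K=L$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} The inequality.
The body $M$ is also inscribed in $R$. By Lemma~\ref{lem:corners}, it
suffices to show, for each quadrant $Q$, that
\begin{equation}\label{eq:corner}
 \int_{D_Q(M)}\omega\leq(1-\lambda)\int_{D_Q(K)}\omega
 +\lambda\int_{D_Q(L)}\omega
\end{equation}
with $\omega(z)=|z|^{q-2}$. Reflections in the axes preserve $R$ and this
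density, so we may take $Q=[0,\infty)^2$.

For $A\in\{K,L,M\}$ and $|x|\leq a$, let
\[
 g_A(x)=\max\{y':(x',y')\in A,\ x'\geq x\}\in[-b,b].
\]
Then $D_Q(A)=\{(x,y)\in R:y>g_A(x)\}$. The function $g_A$ is concave,
with maximum $g_A(-a)=b$. Taking convex combinations of points of $K$ and
$L$ gives
\begin{equation}\label{eq:g}
 g_M\bigl((1-\lambda)x_0+\lambda x_1\bigr)
 \geq(1-\lambda)g_K(x_0)+\lambda g_L(x_1).
\end{equation}
For $x\neq0$, the function $G_x(y)=\int_y^bf(x,s)\dd s$ is strictly
decreasing and convex, by Lemma~\ref{lem:split}. So \eqref{eq:g} with
$x_0=x_1=x$ yields
\begin{equation}\label{eq:slice}
 \begin{aligned}
 G_x(g_M(x))&\leq G_x\bigl((1-\lambda)g_K(x)+\lambda g_L(x)\bigr)\\
 &\leq(1-\lambda)G_x(g_K(x))+\lambda G_x(g_L(x)).
 \end{aligned}
\end{equation}
Integrating over $x\in[-a,a]$ gives \eqref{eq:corner} with
$\omega=f(x,y)$. Exchanging the roles of the two coordinates gives
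\eqref{eq:corner} with $\omega=f(y,x)$. By Lemma~\ref{lem:split}, the sum
of these two inequalities is the one required.

\smallskip
\textbf{Step 2.} Equality.
Equality in \eqref{eq:linear} forces equality in \eqref{eq:slice} for
almost every $x$. As $G_x$ is strictly decreasing,
$g_M=(1-\lambda)g_K+\lambda g_L$ almost everywhere. At such a point
$x\in(-a,a)$, \eqref{eq:g} shows that
\[
 s\longmapsto(1-\lambda)g_K(x+\lambda s)
 +\lambda g_L\bigl(x-(1-\lambda)s\bigr)
\]
has a maximum at $s=0$. Hence $g_K'=g_L'$ almost everywhere. Both
functions are concave and tend to $b$ as $x\downarrow-a$, so $g_K=g_L$ on
$(-a,a)$. Thus $D_Q(K)$ and $D_Q(L)$ differ by a null set. The same holds
for the other three quadrants, and Lemma~\ref{lem:corners} gives $K=L$.
\end{proof}

It remains to find the rectangle. This is done by the familiar continuity
argument that circumscribes a square about a convex curve.

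\begin{theorem}\label{thm:mink}
If $p=1$ and $2<q\leq4$, then \eqref{eq:bm} holds, with equality only for
dilates.
\end{theorem}

\begin{proof}
As a function of the angle $\theta$, the ratio $\psi=h_L/h_K$ is
continuous and $\pi$-periodic. The difference
$\psi(\theta+\pi/2)-\psi(\theta)$ changes sign when $\theta$ increases by
$\pi/2$, so it has a zero. After rotating both bodies, $\psi$ takes a
single value $c$ in the four coordinate directions. By
Lemma~\ref{lem:scale} we may replace $L$ by $c^{-1}L$, and then $K$ and
$L$ are inscribed in the same rectangle $R$. If $K\neq L$,
Proposition~\ref{prop:linear} and the concavity of $s\mapsto s^{1/q}$
give
\begin{align*}
 \Vq\bigl((1-\lambda)K+\lambda L\bigr)^{1/q}
 &>\bigl((1-\lambda)\Vq(K)+\lambda\Vq(L)\bigr)^{1/q}\\
 &\geq(1-\lambda)\Vq(K)^{1/q}+\lambda\Vq(L)^{1/q}
\end{align*}
for all $\lambda\in(0,1)$. If $K=L$, the original bodies are dilates.
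\end{proof}

\begin{remark}
Origin symmetry serves only to produce the common rectangle, and the
bound $q\leq4$ enters only through Lemma~\ref{lem:split}. At $q=4$ we
have $f(x,y)=x^2$, and the argument proves Hadwiger's inequality
\cite{Hadwiger} for origin-symmetric planar bodies.
\end{remark}

\section{Sharpness}\label{sec:sharp}

For $q>4$, the parallelograms of Section~\ref{sec:p} with $\gamma=\pi/2$
give counterexamples. The computation is that of
\cite[Section~4.1]{LWZ1}.

\begin{proposition}\label{prop:fail-1}
If $p=1$ and $q>4$, then \eqref{eq:bm} fails at $\lambda=1/2$ for some
$K,L\in\Ke$.
\end{proposition}

\begin{proof}
Now $\beta=(q-2)/2>1$ and $m_1(t)=1$. We have
$\Phi_{\pi/2}(t)=4H(1+t,1-t)$, where
$H(a,b)=\int_0^a\int_0^b(x^2+y^2)^\beta\dd y\dd x$. Since $H$ is
symmetric and $1+y^2>2y$ on $[0,1)$,
\begin{align*}
 \tfrac18\Phi_{\pi/2}''(0)=H_{aa}(1,1)-H_{ab}(1,1)
 &=2\beta\int_0^1(1+y^2)^{\beta-1}\dd y-2^\beta\\
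 &>2\beta\int_0^1(2y)^{\beta-1}\dd y-2^\beta=0 .
\end{align*}
As $\Phi_{\pi/2}$ is even, \eqref{eq:test} holds for small $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the range \eqref{eq:range}, the inequality and its equality cases are
given by Theorems~\ref{thm:blyz} and~\ref{thm:log} for $p=0$, by
Proposition~\ref{prop:p} for $p>0$ and $q\leq2$, and by
Theorem~\ref{thm:mink} for $p=1$ and $2<q\leq4$. For all other $(p,q)$,
Proposition~\ref{prop:fail-p} or Proposition~\ref{prop:fail-1} provides a
counterexample at $\lambda=1/2$.
\end{proof}

\end{document}
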